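# Connection Formula for the Elliptic Selberg Integral of Type $A$ and the Schur Index of Argyres–Douglas Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Maruyoshi and Song proposed elliptic hypergeometric integrals over $SU(n)$ as the superconformal indices of the Argyres–Douglas theories $(A_1,A_{2n-1})$ and $(A_1,D_{2n})$. We prove two predictions of this proposal for every $n$. On the Schur locus $t=q$ both integrals are independent of $p$ and equal the series conjectured by Buican and Nishinaka. Moreover, the full integral for $(A_1,D_{2n})$ has a hidden $SU(2)$ Weyl symmetry. The proofs rest on a convergent Slater type expansion of the integrals in truncated Jackson sums.

*Key words:* elliptic Selberg integral; connection formula; superconformal index; Argyres–Douglas theory

## 1 Introduction

Let $p,q$ be complex numbers with $0<|p|,|q|<1$. We write
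$$
(z;q)=\prod_{i\ge0}(1-zq^i),\qquad \theta(z;q)=(z;q)(q/z;q),\qquad 
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},
$$
and $\kappa=(p;p)(q;q)$. A double sign denotes a product, as in $\Gamma(z^{\pm1})=\Gamma(z)\Gamma(1/z)$. The elliptic gamma function is symmetric in $p,q$ and satisfies
$$
\Gamma(qz)=\theta(z;p)\Gamma(z),\quad \Gamma(z)\Gamma(pq/z)=1,\quad 
\frac1{\Gamma(z^{\pm1})}=\theta(z;p)\theta(1/z;q),\quad \lim_{z\to1}(1-z)\Gamma(z)=\frac1\kappa .
$$
Spiridonov's elliptic beta integral [Sp] and the elliptic Selberg integral [vDS, Ra] evaluate to products of these functions. A formula of a different kind is the classical partial fraction expansion of a reciprocal theta function, which can be written as
$$
\Gamma(q^{1/2}y^{\pm1})=\frac1{(q;q)^2}\sum_{j,k\ge0}q^{2jk+(j+k)/2}\,(1-q^{j+k+1})\,y^{j-k}. \tag{1.1}
$$
Here $p$ disappears, and the answer is a sum over a cone in an indefinite lattice.

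This paper extends (1.1) to integrals over $SU(n)$. The problem comes from gauge theory. Maruyoshi and Song [MS1, MS2], and then Agarwal, Maruyoshi and Song [AMS], found $\mathcal N=1$ gauge theories which should flow to $\mathcal N=2$ Argyres–Douglas theories. This gives integral formulas for the indices of the latter, depending on three parameters $p,q,t$. An $\mathcal N=2$ index is independent of $p$ when $t=q$ [GRRY], and its value there, the Schur index, had been predicted by other methods [BN, CS]. The integrands show no such independence. Nor do they show the full flavor symmetry. Both properties were tested by series expansion in low rank, and we know of no proof for general $n$.

To state the results, let $0<|u|<1$, and let $a_1,\dots,a_s,b_1,\dots,b_s$ be nonzero numbers of modulus less than $1$ with
$$
u^{2n}\prod_{r=1}^sa_rb_r=(pq)^s. \tag{1.2}
$$
For $z\in(\mathbb C^*)^n$ and $M\in\mathbb Z$ put
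$$
\Phi(z)=\prod_{i\ne j}\frac{\Gamma(uz_i/z_j)}{\Gamma(z_i/z_j)}\prod_{i=1}^n\prod_{r=1}^s\Gamma(a_r/z_i)\Gamma(b_rz_i),\qquad
\langle M\rangle=\frac1{n!}\int_{\mathbb T^n}\Phi(z)(z_1\cdots z_n)^M\varpi ,
$$
where $\mathbb T$ is the unit circle and $\varpi=\prod_i dz_i/(2\pi\sqrt{-1}\,z_i)$. We call $\langle M\rangle$ the *elliptic Selberg integral of $A$-type*.

Following Ito and Noumi [IN], whose $t$ is our $u$, let $Z_{s,n}=\{\mu\in\mathbb N^s\mid|\mu|=n\}$, where $\mathbb N=\{0,1,\dots\}$ and $|\mu|=\sum\mu_r$. The *reference point* attached to $\mu$ consists of $s$ blocks:
$$
a_\mu=(a_1,a_1u,\dots,a_1u^{\mu_1-1};\ \dots\ ;\ a_s,a_su,\dots,a_su^{\mu_s-1}).
$$
Let $\pi_\mu$ be the product of its coordinates. Let $\Lambda_\mu$ be the set of $\beta\in\mathbb N^n$ which increase weakly within each block. Exactly $n$ gamma functions in the numerator of $\Phi(a_\mu)$ have argument $1$, and we write $C_\mu$ for the value obtained by replacing each of them by $1/\kappa$. Finally, put
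$$
V_{\mu,k}=\sum_{\beta\in\Lambda_\mu,\ |\beta|=k}\frac{\Phi(zq^\beta)}{\Phi(z)}\bigg|_{z=a_\mu},\qquad
W_{\mu,l}=\sum_{\alpha\in\Lambda_\mu,\ |\alpha|=l}\frac{\Phi(zp^\alpha)}{\Phi(z)}\bigg|_{z=a_\mu},
$$
where $zq^\beta=(z_1q^{\beta_1},\dots,z_nq^{\beta_n})$. These are finite sums of quotients of theta functions. They are the coefficients of truncated Jackson integrals in the sense of [IN].

We say that the parameters are *non-resonant* if, for some $c>0$,
$$
\Big|1-\frac{a_r}{a_{r'}}u^ep^iq^j\Big|\ge c\,(1+|e|+|i|+|j|)^{-4} \tag{1.3}
$$
for all $r,r'$ and $(e,i,j)\in\mathbb Z^3$, apart from the case $r=r'$, $e=i=j=0$. By the Borel–Cantelli lemma, almost every choice of the moduli of the parameters gives (1.3), with $c$ independent of their arguments.

**Theorem 1.1 (connection formula).** *For non-resonant parameters and every $M\in\mathbb Z$,*
$$
\langle M\rangle=\sum_{\mu\in Z_{s,n}}C_\mu\,\pi_\mu^M\sum_{k,l\ge0}u^{2kl}(q^kp^l)^M\,V_{\mu,k}W_{\mu,l}, \tag{1.4}
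$$
*and the series converges absolutely.*

We now define the indices. For $n\ge 2$ put
$$
\mathcal I=\frac{\mathcal N_n}{n!}\int_{\mathbb T^{n-1}}\Phi(z)\Big|_{z_1\cdots z_n=1}\ \prod_{i=1}^{n-1}\frac{dz_i}{2\pi\sqrt{-1}\,z_i},\qquad
\mathcal N_n=\frac{\kappa^{n-1}\Gamma(u)^{n-1}}{\prod_{j=1}^{n-1}\Gamma(u^{j+1})\Gamma(tu^{-j})}.
$$
The denominator of $\mathcal N_n$ removes the operators which decouple along the flow [MS2, AMS, BG]. There are two specializations, each satisfying (1.2).

* The index $\mathcal I^A_n(y)$ of $(A_1,A_{2n-1})$ has $s=1$ and
$$
u^{n+1}=pq/t,\qquad a_1b_1=tu^{1-n},\qquad a_1^nu^{\binom n2}=t^{n/2}y. \tag{1.5}
$$
* The index $\mathcal I^D_n(x,y)$ of $(A_1,D_{2n})$ has $s=2$ and
$$
u^{n}=pq/t,\quad a_1b_1=tu^{1-n},\quad a_2b_2=tu^{n-1},\quad a_1b_2=tx^2,\quad a_1^nu^{\binom n2}=t^{n/2}xy. \tag{1.6}
$$

The formulas below are stated for $|x|=|y|=1$ and $|t|<|u|^{n-1}$, where all $a_r,b_r$ lie in the unit disc. They extend by analytic continuation.

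**Theorem 1.2 (flavor symmetry).** *For all $n\ge2$ and all $p,q,t$ in this range,*
$$
\mathcal I^D_n(x,y)=\mathcal I^D_n(1/x,y).
$$

The substitution $z\to1/z$ only gives invariance under $(x,y)\to(1/x,1/y)$. Theorem 1.2 supplies the Weyl reflection required by the enhancement of $U(1)\times U(1)$ to $SU(2)\times U(1)$.

**Theorem 1.3 (Schur index).** *Let $n\ge2$ and $t=q$, and put $\chi_m(x)=(x^{m+1}-x^{-m-1})/(x-x^{-1})$. Then*
$$
\mathcal I^D_n(x,y)=\frac1{(q;q)^2(qx^{\pm2};q)}\sum_{j,k\ge0}q^{njk+n(j+k)/2}\,\chi_{j+k}(x)\,y^{j-k}, \tag{1.7}
$$
$$
\mathcal I^A_n(y)=\frac1{(q;q)^2}\sum_{j,k\ge0}q^{(n+1)jk+n(j+k)/2}\,(1-q^{j+k+1})\,y^{j-k}. \tag{1.8}
$$
*In particular, both integrals are independent of $p$.*

In terms of the spin $(j+k)/2$ and the weight $(j-k)/2$, these are the series conjectured in [BN]. Creutzig [Cr] identified them with characters of vertex algebras.

**Example 1.4.** For $n=1$, formula (1.8) reduces to (1.1). For $n=2$, $p=u^3$ and $y=v^2$ it reads
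$$
\frac{\kappa\,\Gamma(u)}{2\,\Gamma(u^2)\Gamma(q/u)}\int_{\mathbb T}\frac{\Gamma(uz^{\pm2})\,\Gamma\big(\sqrt{q/u}\,v^{\pm1}z^{\pm1}\big)}{\Gamma(z^{\pm2})}\frac{dz}{2\pi\sqrt{-1}\,z}
=\sum_{j,k\ge0}\frac{q^{3jk+j+k}(1-q^{j+k+1})}{(q;q)^2}\,y^{j-k}.
$$
The right-hand side is the vacuum character of $\widehat{\mathfrak{sl}}_2$ at level $-4/3$.

**Remark.** Factorized residue expansions of four-dimensional indices were derived at a physical level of rigor by Yoshida [Yo], Peelaers [Pe], and Nieri and Pasquetti [NP]. The shape of (1.4) is therefore expected, and we use it as a tool. For $q$-hypergeometric weights, expansions of contour integrals in Jackson integrals are due to Tarasov and Varchenko [TV]. Index identities for dual pairs with a tensor field are studied in [BCPS, HRW], and further Lagrangians for Argyres–Douglas theories are proposed in [ChS]. We do not treat the families $(A_1,A_{2n})$ and $(A_1,D_{2n+1})$, whose gauge groups are symplectic, or the Macdonald limit with $t\neq q$.

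The reference points and truncated sums come from [IN]. There a symmetric function is recovered from its values at the reference points, so that a general Jackson integral is a combination of truncated ones. The remaining unknowns are fixed by a difference equation and by sending the exponent of $z_1\cdots z_n$ to infinity. Our argument for an elliptic weight has similar steps, with the expansion obtained by taking residues. The balancing condition (1.2) makes $\Phi$ decay like a Gaussian in $\log|z_1\cdots z_n|$, which gives convergence.

Section 2 reduces local residues to values at the reference points, and Section 3 proves Theorem 1.1. In Section 4 a difference equation in $x^2$ leads to Theorem 1.2. Theorem 1.3 is proved in Section 5. The growth estimate for $\Phi$ is postponed to Appendix A.

## 2 Residues at the reference points

### 2.1 Shifts of the weight function

For $m\in\mathbb Z$ put $[y]_m=\Gamma(yq^m)/\Gamma(y)$. For $m\ge0$ we have
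$$
[y]_m=\prod_{j=0}^{m-1}\theta(yq^j;p),\qquad [y]_{-m}=\prod_{j=1}^m\theta(yq^{-j};p)^{-1}.
$$
Define
$$
B_\beta(z)=\frac{\Phi(zq^\beta)}{\Phi(z)}=\prod_{i\ne j}\frac{[uz_i/z_j]_{\beta_i-\beta_j}}{[z_i/z_j]_{\beta_i-\beta_j}}\prod_{i,r}[b_rz_i]_{\beta_i}[a_r/z_i]_{-\beta_i}. \tag{2.1}
$$
Let $A_\alpha(z)=\Phi(zp^\alpha)/\Phi(z)$, which is given by (2.1) with $p$ and $q$ interchanged.

**Lemma 2.1.**

1. *For $\alpha,\beta\in\mathbb Z^n$ we have $\Phi(zp^\alpha q^\beta)=u^{2|\alpha||\beta|}\Phi(z)A_\alpha(z)B_\beta(z)$. Equivalently, $B_\beta(zp^\alpha)=u^{2|\alpha||\beta|}B_\beta(z)$.*
2. *The symmetric function $S_k=\sum_{\beta\in\mathbb N^n,\,|\beta|=k}B_\beta$ is holomorphic outside the hypersurfaces $uz_i/z_j\in q^mp^{\mathbb Z}$ and $a_r/z_i\in q^mp^{\mathbb Z}$ with $1\le m\le k$, and $z_i/z_j=p^m$ with $m\ne0$.*
3. *For non-resonant parameters, $S_k(a_\mu)=V_{\mu,k}$.*

*Proof.* (1) Since $\theta(py;p)=-\theta(y;p)/y$, the function $g(y)=\Gamma(ay)\Gamma(b/y)$ satisfies $g(pqy)g(y)=(pq/ab)\,g(py)g(qy)$. Iteration gives
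$$
g(yp^mq^k)\,g(y)=(pq/ab)^{mk}\,g(yp^m)\,g(yq^k).
$$
Apply this to the factors of $\Phi$ and use (1.2). The resulting power of $u$ has exponent
$$
2n\sum_i\alpha_i\beta_i-2\sum_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)=2|\alpha||\beta|.
$$

(2) Up to a monomial, $1/([y]_m[1/y]_{-m})$ equals $\theta(yq^m;p)/\theta(y;p)$. So the denominators in (2.1) give at most simple poles along $z_i/z_j\in p^{\mathbb Z}$. A symmetric function cannot have a simple pole along $z_i=z_j$. All other poles come from brackets with negative index.

(3) Each $B_\beta$ is regular at $a_\mu$. If $\beta_i>\beta_{i+1}$ within a block, then $B_\beta(a_\mu)$ contains the factor $[1]_{\beta_i-\beta_{i+1}}=0$. ∎

We write $S'_l$ for the corresponding sum of the $A_\alpha$.

### 2.2 The interpolation lemma

Fix an integer $e_0\ge n-1$ and $\varepsilon>0$. Assume that the discs $|z/(a_ru^e)-1|\le(e_0+2)\varepsilon$, for $1\le r\le s$ and $-1\le e\le e_0+1$, are pairwise disjoint. Let $\mathcal D$ be the union of the discs
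$$
|z/(a_ru^e)-1|\le(e+1)\varepsilon,\qquad 1\le r\le s,\quad 0\le e\le e_0.
$$
Such nested contours are familiar from [BC]. Put
$$
\psi(z)=\prod_{i\ne j}\frac{1-z_i/z_j}{1-uz_i/z_j}\prod_{i,r}\frac1{1-a_r/z_i},
$$
and let $\psi^*(a_\mu)$ be its value at $a_\mu$ after the $n$ vanishing denominators are deleted.

**Lemma 2.2.** *If $f$ is symmetric and holomorphic near $\mathcal D^n$, then*
$$
\frac1{n!}\int_{(\partial\mathcal D)^n}f(z)\psi(z)\,\varpi=\sum_{\mu\in Z_{s,n}}\psi^*(a_\mu)f(a_\mu).
$$

*Proof.* By [Mac, Chapter III, (1.4)], the sum of $\prod_{i<j}(z_i-uz_j)/(z_i-z_j)$ over all permutations of the variables is the nonzero constant $\prod_{j=1}^n(1-u^j)/(1-u)$. Hence the left-hand side is a constant multiple of
$$
\int_{(\partial\mathcal D)^n}f(z)\prod_{i<j}\frac{z_j-z_i}{z_j-uz_i}\prod_{i,r}\frac{z_i}{z_i-a_r}\,\varpi .
$$
Integrate first in $z_1$. The poles $z_1=z_j/u$ lie outside $\mathcal D$, because the radii increase with $e$. Only the simple poles $z_1=a_r$ contribute. The residue at $a_r$ is an integral of the same form in $z_2,\dots,z_n$, with $a_r$ replaced by $a_ru$. This resembles the recursion by which the interpolation functions of [IN] are built. After $n$ steps we obtain $\sum_\mu\gamma_\mu f(a_\mu)$, with constants $\gamma_\mu$ independent of $f$.

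To find $\gamma_\mu$, let $f=1$ on the components of $\mathcal D^n$ which meet the permutation orbit of $a_\mu$, and $f=0$ on the others. The original integral then equals the integral of $\psi$ over the $n$ circles around the coordinates of $a_\mu$. In each block, integrate from the last variable to the first. Every step meets exactly one simple pole, and the result is $\psi^*(a_\mu)$. ∎

## 3 Elliptic Selberg integral of $A$-type

Call $d(w)=-\log|w|$ the *depth* of $w$. Put $\omega_1=d(p)$, $\omega_2=d(q)$ and $\tau=d(u)$. By a *polar factor* of $\Phi$ we mean a factor $1-yp^iq^j$ in the denominator of $\Gamma(y)$, where $y$ is one of the arguments $uz_k/z_l$ or $a_r/z_k$.

**Lemma 3.1.** *Let $|z_i|\le1$ for all $i$, and put $\xi=d(z_1\cdots z_n)$. If every polar factor has modulus at least $\delta\in(0,1/2)$, then*
$$
\log|\Phi(z)|\le-\frac{\tau\xi^2}{\omega_1\omega_2}+C(1+\xi)\log\frac1\delta ,
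$$
*where $C$ depends only on $n$, $s$ and the moduli of the parameters. The bound remains valid if some polar factors vanish and are deleted, and the others have modulus at least $\delta$.*

The proof is given in Appendix A.

### 3.1 Convergence of the series

**Lemma 3.2.** *Consider a set of parameters with fixed moduli, on which (1.3) holds for $|e|\le n-1$ with a fixed constant $c$. The right-hand side of (1.4), expanded as a sum over $\alpha,\beta\in\Lambda_\mu$, converges absolutely and uniformly on this set.*

*Proof.* By Lemma 2.1(1), the term $C_\mu u^{2|\alpha||\beta|}A_\alpha(a_\mu)B_\beta(a_\mu)$ is the value of $\Phi$ at $a_\mu p^\alpha q^\beta$ with $n$ vanishing polar factors deleted. Every other polar factor either has modulus at least $1-|u|$, or is of the form in (1.3) with $|e|\le n-1$. Only exponents $i,j=O(1+\xi)$ can make such a factor small.

Lemma 3.1 therefore applies with $\log(1/\delta)=O(\log(2+\xi))$. Here $\xi=d(\pi_\mu)+|\alpha|\omega_1+|\beta|\omega_2$. The Gaussian bound dominates both the factor $e^{-M\xi}$ and the number of terms. ∎

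### 3.2 Deformation of the contour

Call $w=a_ru^ep^iq^j$, with $e,i,j\ge0$, a *node of level $e$*. Let $R$ be large and put $\varepsilon=R^{-10}$. There are $O(R^3)$ nodes of depth at most $R+2$. Their levels are $O(R)$, and by (1.3) their relative distances are at least a constant times $R^{-4}$.

Call $\rho\in[0,R+1]$ *good* if it differs from the depth of every node by at least $R^{-5}$. The number $0$ is good, and the bad numbers form a set of measure $O(R^{-2})$. For good $\rho$ let $\Omega_\rho$ be the disjoint union of the large disc $|z|\le e^{-\rho}$ and the small discs
$$
|z/w-1|\le(e+1)\varepsilon ,
$$
one for each node $w$ of depth less than $\rho$, where $e$ is the level of $w$.

**Lemma 3.3.** *For large $R$ and good $\rho$, the torus $\mathbb T^n$ in $\langle M\rangle$ may be replaced by $(\partial\Omega_\rho)^n$. On this contour every polar factor has modulus at least $\varepsilon/4$.*

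*Proof.* Let $\rho,\rho'$ be good with $|\rho-\rho'|<\tau/2$. For $i,j\ge0$ we claim that
$$
up^iq^j\,\Omega_\rho\subset\operatorname{int}\Omega_{\rho'}, \tag{3.1}
$$
at relative distance at least $\varepsilon/2$ from the boundary. This is clear for the large disc. A small disc is sent to a disc of the same relative radius around a node of the next level. If that node has depth less than $\rho'$, it carries a concentric disc whose radius is larger by $\varepsilon$. Otherwise the image lies well inside the large disc of $\Omega_{\rho'}$, because $\rho'$ is good.

The poles $a_rp^iq^j$ are nodes, so they too lie in the interior, at relative distance at least $\varepsilon/2$ from the boundary. Taking $\rho'=\rho$ gives the second assertion.

Now let $\rho<\rho'$, so that $\Omega_{\rho'}\subset\Omega_\rho$. Fix all variables except $z_k$ on $\partial\Omega_\rho\cup\partial\Omega_{\rho'}$. The poles $z_k=a_rp^iq^j$ and $z_k=up^iq^jz_l$ lie in $\operatorname{int}\Omega_{\rho'}$. The poles $z_k=z_l/(up^iq^j)$ lie outside $\Omega_\rho$, since otherwise (3.1) would put $z_l$ in the interior of both regions. The factors $\Gamma(b_rz_k)$ have no poles in the closed unit disc.

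Thus the variables can be moved from $\partial\Omega_\rho$ to $\partial\Omega_{\rho'}$ one at a time. Since $\partial\Omega_0=\mathbb T$, finitely many such steps prove the first assertion. ∎

*Proof of Theorem 1.1.* Take a good $\rho\in[R,R+1]$, and split the integral over $(\partial\Omega_\rho)^n$ according to the circle on which each variable lies. Put $e_0=\lfloor R/3\tau\rfloor$. We keep those terms in which each $z_i$ circles a node $a_{r_i}u^{e_i}p^{\alpha_i}q^{\beta_i}$, with
$$
e_i\le e_0\quad\text{for all } i,\qquad |\alpha|\omega_1+|\beta|\omega_2\le R/3 .
$$
All nodes allowed by these inequalities have depth less than $R$, so they do occur.

In every other term we have $R/3-1\le\xi\le n(R+2)$. By Lemmas 3.1 and 3.3 the integrand there is at most $\exp(-c'R^2+O(R\log R))$ for some $c'>0$. The number of terms is polynomial in $R$, so their sum tends to $0$.

In the terms kept, substitute $z\to zp^\alpha q^\beta$. By Lemma 2.1(1) their sum is
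$$
\sum_{k\omega_2+l\omega_1\le R/3}u^{2kl}(q^kp^l)^M\,\frac1{n!}\int_{(\partial\mathcal D)^n}\Phi(z)(z_1\cdots z_n)^MS_k(z)S'_l(z)\,\varpi ,
$$
with $\mathcal D$ as in Section 2.2.

The discs of $\mathcal D$ have relative radii $O(R^{-9})$. By (1.3), the set $\mathcal D^n$ therefore misses the hypersurfaces in Lemma 2.1(2) and their analogues for $S'_l$. For the same reason the only polar factors which vanish on $\mathcal D^n$ are the denominators of $\psi$. Hence $(\Phi/\psi)S_kS'_l$ is symmetric and holomorphic near $\mathcal D^n$.

We have $(\Phi/\psi)(a_\mu)\,\psi^*(a_\mu)=C_\mu$. By Lemma 2.2 and Lemma 2.1(3), the displayed sum is a partial sum of (1.4). Now let $R\to\infty$ and use Lemma 3.2. ∎

## 4 Difference equations with respect to $X=x^2$

In both cases (1.5) and (1.6) define
$$
J_M=\mathcal N_n\,\big(a_1^nu^{\binom n2}\big)^{-M}\langle M\rangle .
$$
Rotating the contour shows that $J_M$ is invariant under $(a,b)\to(\lambda a,b/\lambda)$ for $|\lambda|=1$. By analyticity it is invariant for every $\lambda$ which keeps the parameters in the unit disc. Fourier inversion in $z_1\cdots z_n$ gives
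$$
\mathcal I^A_n(y)=\sum_{M\in\mathbb Z}J^A_M\,(t^{n/2}y)^M,\qquad
\mathcal I^D_n(x,y)=\sum_{M\in\mathbb Z}J_M(X)\,(t^{n/2}xy)^M, \tag{4.1}
$$
where $X=x^2$.

In the rest of this section we assume (1.6). Then
$$
a_2b_2u=pq,\qquad a_2b_1=t/X,\qquad a_1/a_2=u^{1-n}X .
$$
A suitable $\lambda$ puts all parameters in the unit disc as soon as all $|a_rb_{r'}|<1$. So, for $|t|<|u|^{n-1}$, the function $J_M(X)$ is holomorphic on the annulus $|t|<|X|<1/|t|$. Put
$$
G(X)=\Gamma(t)\Gamma(tX)\Gamma(1/X)/\kappa .
$$

**Lemma 4.1.** *For non-resonant parameters, $C_\mu=0$ if $\mu_2\ge2$. Moreover*
$$
\mathcal N_nC_{(n,0)}=G(X),\qquad \mathcal N_nC_{(n-1,1)}=G(1/X).
$$

*Proof.* If $\mu_2\ge2$, then $C_\mu$ contains the factor $\Gamma(a_2b_2u)=\Gamma(pq)=0$.

Consider a block $z_i=a_1u^{i-1}$, $1\le i\le m$. The factors $\Gamma(uz_i/z_j)/\Gamma(z_i/z_j)$ and $\Gamma(a_1/z_i)$ within the block telescope to $\kappa^{-m}\prod_{e=1}^m\Gamma(u^e)/\Gamma(u)^m$. Since
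$$
\Gamma(a_2/z)\Gamma(b_2z)=\Gamma(b_2z)/\Gamma(ub_2z), \tag{4.2}
$$
the factors containing $a_2,b_2$ telescope to $\Gamma(tX)/\Gamma(u^mtX)$. The factors containing $b_1$ give $\prod_{j=n-m}^{n-1}\Gamma(tu^{-j})$. For $m=n$ we have $u^ntX=pqX$, and the first formula follows.

For $m=n-1$ we have $\Gamma(tX)/\Gamma(u^mtX)=\Gamma(tX)\Gamma(u/X)$. There is one further coordinate $z_n=a_2$. Put $w=a_1/a_2$. The factors linking $z_n$ to the block give
$$
\frac{\Gamma(X)\Gamma(u^n/X)}{\Gamma(w)\Gamma(u/X)},
$$
and the factors involving $z_n$ alone give $\kappa^{-1}\Gamma(w)\Gamma(t/X)/\Gamma(u)$. Multiply these together, and use $\Gamma(tX)\Gamma(u^n/X)=1$ and $\Gamma(u^n)\Gamma(t)=1$. ∎

Write $V_k(X),W_l(X)$ for the sums attached to $\mu=(n,0)$, and $V'_k(X),W'_l(X)$ for those attached to $(n-1,1)$. They are meromorphic on $\mathbb C^*$. Since $\pi_{(n-1,1)}/\pi_{(n,0)}=1/X$, Theorem 1.1 becomes
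$$
J_M(X)=\sum_{k,l\ge0}u^{2kl}(q^kp^l)^M\Big(G(X)V_k(X)W_l(X)+X^{-M}G(1/X)V'_k(X)W'_l(X)\Big). \tag{4.3}
$$

**Lemma 4.2.** *We have $V_k(pX)=u^kV_k(X)$ and $V'_k(pX)=u^{-k}V'_k(X)$. Likewise $W_l(qX)=u^lW_l(X)$ and $W'_l(qX)=u^{-l}W'_l(X)$.*

*Proof.* The shift $X\to pX$ is realized by $(a_2,b_2)\to(a_2/p,\,pb_2)$. By (4.2), these parameters enter $B_\beta(z)$ through
$$
\prod_i[b_2z_i]_{\beta_i}/[ub_2z_i]_{\beta_i}.
$$
At fixed $z$, the shift multiplies this product by $u^{|\beta|}$. The point $a_{(n,0)}$ does not move. The last coordinate of $a_{(n-1,1)}$ is divided by $p$, which by Lemma 2.1(1) contributes a further factor $u^{-2|\beta|}$. For $W$ and $W'$, interchange $p$ and $q$. ∎

**Proposition 4.3.** *For all $k,l$ we have $V'_k(X)=V_k(1/X)$ and $W'_l(X)=W_l(1/X)$.*

*Proof.* Both identities are meromorphic in $p,q,u,X$. It therefore suffices to prove them for almost all moduli in the range $|p|,|q|<|u|^n$. In this range $|t|<|p|,|q|<|u|^{n-1}$. We may assume that $\omega_1,\omega_2,\tau$ are linearly independent over $\mathbb Q$. We may also assume that, for almost all $r$, condition (1.3) holds uniformly on the circles $|X|=r^{\pm1}$. Call such $r$ admissible.

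Put
$$
D_{k,l}(X)=u^{2kl}G(X)\big(V_k(X)W_l(X)-V'_k(1/X)W'_l(1/X)\big).
$$
By (4.3) and Lemma 3.2,
$$
J_M(X)-X^{-M}J_M(1/X)=\sum_{k,l\ge0}(q^kp^l)^M\big(D_{k,l}(X)-X^{-M}D_{k,l}(1/X)\big), \tag{4.4}
$$
with absolute and uniform convergence on admissible circles.

Suppose that some $D_{k,l}$ is not identically zero, and choose the one for which $|q^kp^l|$ is largest. We have $D_{0,0}=0$, and $D_{k,0}=D_{0,l}=0$ implies $D_{k,l}=0$. So exactly one of $k,l$ is zero. By symmetry we may take $l=0$ and $k>0$.

Divide (4.4) by $q^{kM}$ and let $M\to+\infty$. On every admissible circle in the annulus
$$
\mathcal A=\{1<|X|<1/|t|\},
$$
the right-hand side converges uniformly to $D_{k,0}(X)$, by dominated convergence. The left-hand side is holomorphic on $\mathcal A$. By the maximum principle it converges locally uniformly on $\mathcal A$. Hence $D_{k,0}$ is holomorphic there.

The zeros of $\Gamma(tX)$ have modulus at most $|u|^n$. Those of $\Gamma(1/X)$ have modulus at least $1/|pq|>1/|t|$. So $G$ has no zeros in $\mathcal A$, and
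$$
f(X)=V_k(X)-V'_k(1/X)
$$
is holomorphic on $\mathcal A$. By Lemma 4.2 we have $f(pX)=u^kf(X)$. Since $|t|<|p|$, the annulus $\mathcal A$ contains a fundamental domain for $X\to pX$. Thus $f$ is holomorphic on $\mathbb C^*$.

Its Laurent coefficients satisfy $(p^m-u^k)f_m=0$, and $p^m\neq u^k$ for every $m$. So $f=0$, a contradiction. ∎

*Proof of Theorem 1.2.* Put
$$
H_M(X)=G(X)\sum_{k,l\ge0}u^{2kl}(q^kp^l)^MV_k(X)W_l(X).
$$
For non-resonant parameters, (4.3) and Proposition 4.3 give
$$
J_M(X)=H_M(X)+X^{-M}H_M(1/X). \tag{4.5}
$$
Therefore $X^MJ_M(X)=J_M(1/X)$ for almost all parameters, and by continuity for all. Now apply (4.1). ∎

## 5 Evaluation of the Schur index

### 5.1 The case $(A_1,D_{2n})$

At $t=q$ we have $u^n=p$, which is a resonance. We approach it by rotating $u$.

Fix $u_0,q,X$ with $|q|<|u_0|^{n-1}$ and $|q|<|X|<1/|q|$. For almost all moduli we have
$$
|m\,d(u_0)+j\,d(q)|\ge c(1+|m|+|j|)^{-3}\qquad\text{for } (m,j)\ne(0,0),
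$$
$$
|d(X)+m\,d(u_0)+j\,d(q)|\ge c(1+|m|+|j|)^{-3}\qquad\text{for all }(m,j).
$$
Assume these inequalities, and put
$$
p=u_0^n,\qquad u=u_0e^{\sqrt{-1}\phi},\qquad t=qe^{-\sqrt{-1}n\phi}.
$$
The two inequalities give (1.3), uniformly in $\phi$, in all cases except $r=r'$, $j=0$, $e=-ni\ne0$. In that case the left-hand side of (1.3) is $|1-\exp(\sqrt{-1}\,e\phi)|$, and (1.3) holds for almost all $\phi$.

Hence (4.5) holds along a sequence $\phi\to0$. The exceptional case never occurs for $|e|\le n-1$. By Lemma 3.2 we may therefore pass to the limit term by term. It remains to compute the limiting terms.

**Lemma 5.1.** *Let $u^n=p$ and $t=q$, with moduli as above. Then $W_l=0$ for $l>0$, and $V_k=0$ unless $n$ divides $k$. Moreover*
$$
V_{n\ell}(X)=q^{n\ell(\ell+1)}X^\ell,\qquad G(X)=\frac1{(q;q)^2(qX^{\pm1};q)(1-X^{-1})}.
$$

*Proof.* Put $z_i=a_1u^{i-1}$. By the choice of moduli, no denominator of $A_\alpha(z)$ or $B_\beta(z)$ vanishes for $\alpha,\beta\in\Lambda_{(n,0)}$.

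If $\alpha\ne0$, then $\alpha_n\ge1$. So $A_\alpha$ contains the factor $\theta(b_1z_n;q)=\theta(q;q)=0$.

Next, $B_\beta$ contains $[uz_n/z_1]_{\beta_n-\beta_1}=[p]_{\beta_n-\beta_1}$. This vanishes unless $\beta_n=\beta_1$, that is, unless $\beta=(\ell,\dots,\ell)$. For such $\beta$ the first product in (2.1) equals $1$.

The factors containing $a_1,b_1$ give
$$
\prod_{m=1}^\ell\prod_{e=0}^{n-1}\frac{\theta(q^mu^{-e};p)}{\theta(q^{-m}u^{-e};p)} .
$$
We use
$$
\theta(q^{-m}u^{-e};p)=-q^{-m}u^{-e}\,\theta(q^mu^e;p)\qquad(0\le e\le n-1),
$$
$$
\theta(q^mu^{-e};p)=-q^mu^{-e}\,\theta(q^mu^{n-e};p)\qquad(1\le e\le n-1).
$$
All theta functions cancel, leaving $\prod_{m=1}^\ell(-q^{(2n-1)m})$.

By (4.2), the factors containing $a_2,b_2$ telescope to
$$
[qX]_\ell/[pqX]_\ell=\prod_{m=1}^\ell(-q^mX).
$$
The product of the two contributions is $q^{n\ell(\ell+1)}X^\ell$.

Finally, $\Gamma(q)/\kappa=1/(q;q)^2$ and $\Gamma(qX)\Gamma(1/X)=1/\theta(1/X;q)$, which gives the formula for $G$. ∎

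*Proof of (1.7).* Substituting Lemma 5.1 in (4.5), we obtain
$$
J_M(x^2)=\frac{x^{-M}}{(q;q)^2(qx^{\pm2};q)}\sum_{\ell\ge0}q^{n\ell(\ell+M+1)}\chi_{M+2\ell}(x). \tag{5.1}
$$
By continuity this holds whenever $u^n=p$, $|q|<|u|^{n-1}$ and $|q|<|x|^2<1/|q|$.

If $M<0$, the terms with $0\le\ell\le-M-1$ cancel under $\ell\to-M-1-\ell$. So for every $M$ the sum may be restricted to $\ell\ge0$ and $\ell+M\ge0$. Put $(j,k)=(\ell+M,\ell)$. Then
$$
\frac{nM}2+n\ell(\ell+M+1)=njk+\frac{n(j+k)}2,
$$
and (4.1) gives (1.7). ∎

### 5.2 The case $(A_1,A_{2n-1})$

The index $\mathcal I^A_n$ is a residue of $\mathcal I^D_{n+1}$. This is the Higgsing procedure of [GRR], which we justify directly. Both integrals have $u^{n+1}=pq/t$. We write $J^D_M$ for the coefficients of $\mathcal I^D_{n+1}$ in (4.1).

**Lemma 5.2.** *If $|t|<|u|^n$, then*
$$
\lim_{\rho\uparrow1}\,(1-\rho^2)\,J^D_M(\rho^2/t)=\frac{\Gamma(t)}\kappa\,J^A_M .
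$$

*Proof.* Take $a_1=b_2=\rho$, $b_1=tu^{-n}/\rho$ and $a_2=pq/(u\rho)$. These lie in the unit disc for $\rho$ near $1$. Let $\Delta$ denote the Vandermonde product. On $\mathbb T^{n+1}$ the integrand has the form
$$
h_\rho(z)\,|\Delta(z)|^2\prod_i|1-\rho z_i|^{-2},
$$
where $h_\rho$ is symmetric and jointly continuous up to $\rho=1$.

Partial fractions give
$$
\frac{\rho^n\Delta(z)}{\prod_i(1-\rho z_i)}=\sum_{i=1}^{n+1}\pm\frac{\Delta(z_1,\dots,\widehat{z_i},\dots,z_{n+1})}{1-\rho z_i}.
$$
Take the squared modulus. The cross terms have integral $O(\log^2(1-\rho))$, so they disappear after multiplication by $1-\rho^2$. The $n+1$ diagonal terms give Poisson kernels.

The limit is thus $n+1$ times the integral obtained by setting $z_{n+1}=1$ and $\rho=1$, and replacing the two factors $\Gamma(1)$ by $1/\kappa$. The factors involving $z_{n+1}$ alone give
$$
\kappa^{-2}\,\Gamma(tu^{-n})/\Gamma(u).
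$$
Each remaining variable $z$ carries
$$
\frac{\Gamma(uz^{\pm1})}{\Gamma(z^{\pm1})}\,\Gamma(z^{\pm1})\,\Gamma(tu^{-n}z)\,\Gamma\Big(\frac{pq}{uz}\Big)=\Gamma(u/z)\,\Gamma(tu^{-n}z).
$$
This is the integrand of (1.5) with $a_1=u$ and $b_1=tu^{-n}$. The monomials normalizing $J^D_M$ and $J^A_M$ agree in the limit, both being $u^{-M\binom{n+1}2}$. Finally,
$$
\frac{\mathcal N_{n+1}}{\mathcal N_n}\cdot\frac{\Gamma(tu^{-n})}{\kappa^2\,\Gamma(u)}=\frac1{\kappa\,\Gamma(u^{n+1})}=\frac{\Gamma(t)}\kappa .\qquad ∎
$$

*Proof of (1.8).* Put $t=q$, and apply Lemma 5.2 to (5.1) with $n$ replaced by $n+1$. We use $\Gamma(q)/\kappa=1/(q;q)^2$ and
$$
\chi_m(q^{-1/2})=q^{-m/2}(1-q^{m+1})/(1-q).
$$
This gives
$$
J^A_M=\frac1{(q;q)^2}\sum_{\ell\ge\max(0,-M)}q^{(n+1)\ell(\ell+M+1)-\ell}\,(1-q^{M+2\ell+1}).
$$
With $(j,k)=(\ell+M,\ell)$, formula (4.1) yields (1.8) for $|q|<|u|^n$. It extends to $|q|<|u|^{n-1}$ by analyticity. ∎

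This completes the proof of Theorem 1.3.

## A Proof of Lemma 3.1

Put $\omega=(\omega_1+\omega_2)/2$. For $w\in\mathbb C^*$ let $L=\log|w|$ and $L_{ij}=L-i\omega_1-j\omega_2$. Then
$$
\log|1-wp^iq^j|=\max(L_{ij},0)+\log|1-w_{ij}|,
$$
where $w_{ij}=(wp^iq^j)^{\pm1}$, with the sign chosen so that $|w_{ij}|=e^{-|L_{ij}|}$.

The number of pairs $i,j\ge0$ with $L_{ij}\in[m,m+1]$ is $O(1+|L|+|m|)$. So the sum of the terms $\log|1-w_{ij}|$ is at most $C(1+|L|)$. If every factor $1-wp^iq^j$ has modulus at least $\delta$, this sum is also at least $-C(1+|L|)\log(1/\delta)$. A vanishing factor has $L_{ij}=0$, so deleting it affects neither the main term nor these bounds.

Compare the main term with the corresponding integral over $i,j\ge-1/2$. The midpoint rule is exact except on $O(1+|L|)$ unit squares, and so
$$
\sum_{i,j\ge0}\max(L_{ij},0)=\frac{\max(L+\omega,0)^3}{6\omega_1\omega_2}+O(1+|L|).
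$$
Apply this to the numerator and to the denominator of $\Gamma(y)$. If the factors of the denominator have modulus at least $\delta$, we obtain
$$
\log|\Gamma(y)|\le\frac{(d(y)-\omega)^3}{6\omega_1\omega_2}+C(1+|d(y)|)\log\frac1\delta .
$$
For the two factors in a product $\Gamma(a/y)\Gamma(by)$ the cubic terms cancel. With $\eta=d(y)$ this leaves
$$
\log|\Gamma(a/y)\Gamma(by)|\le\frac{d(ab)-2\omega}{2\omega_1\omega_2}\,\eta^2+C(1+|\eta|)\log\frac1\delta . \tag{A.1}
$$
For $\Gamma(b_rz_i)$ the hypothesis is automatic, up to a change of $C$, because $|b_rz_i|\le|b_r|<1$. The quasi-periodicity of the theta functions gives
$$
\log|\theta(y;p)\theta(1/y;q)|\le\frac{\omega}{\omega_1\omega_2}\,\eta^2+C(1+|\eta|). \tag{A.2}
$$

Let $\xi_i=d(z_i)\ge0$, so that $\xi=\sum_i\xi_i$. By (A.1) with $a=b=u$ and by (A.2), each pair $i<j$ contributes the quadratic term $\tau(\xi_i-\xi_j)^2/\omega_1\omega_2$. Condition (1.2) says that $\sum_r(d(a_rb_r)-2\omega)=-2n\tau$, so each variable contributes $-n\tau\xi_i^2/\omega_1\omega_2$. The total is
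$$
\frac\tau{\omega_1\omega_2}\Big(\sum_{i<j}(\xi_i-\xi_j)^2-n\sum_i\xi_i^2\Big)=-\frac{\tau\xi^2}{\omega_1\omega_2}.
$$
All the errors are $O((1+\xi)\log(1/\delta))$, because $0\le\xi_i\le\xi$. ∎
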